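\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}
\let\b=\beta \let\d=\delta \let\e=\varepsilon \let\g=\gamma
\let\l=\lambda \let\s=\sigma \let\t=\tau \let\z=\zeta \let\L=\Lambda

\title[The Efros--Shklovskii law]{The Efros--Shklovskii law for the hierarchical Coulomb glass}
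\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efros and Shklovskii predicted in 1975 that the Coulomb repulsion between localized electrons opens a soft gap at the Fermi level and replaces Mott's law by the decay $\exp\{-(T_{\rm ES}/T)^{1/2}\}$, with $T_{\rm ES}$ independent of the bare density of states. We prove both predictions, up to constants depending only on the dimension, for an array of grains on $\bbZ^d$, $d\geq 2$, with random offset charges and the hierarchical version of the $1/r$ interaction. The conductivity is the Green--Kubo conductivity of the full many-electron dynamics, in the infinite volume limit. The bounds are uniform in the coupling and therefore also give the crossover from Mott's law. For the Euclidean $1/r$ interaction we prove the lower bound in Mott's law, up to a logarithm in the exponent, down to the crossover temperature.
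\end{abstract}

\maketitle

\section{Introduction}

In a strongly localized disordered solid, electrons conduct by thermally activated hops. If their long range repulsion is ignored and the density of states at the Fermi level is positive, then in dimension $d\geq 2$ the conductivity at large inverse temperature $\b$ should follow Mott's law
\begin{equation}\label{mott}
\s(\b)\approx\exp\{-\kappa\,\b^{\frac1{d+1}}\}\,.
\end{equation}
Efros and Shklovskii \cite{ES} argued that the repulsion $\l/r$ cannot be ignored at low temperature. Stability of the ground state against single hops should force the density of states to vanish like $\l^{-d}|E|^{d-1}$ (the \emph{Coulomb gap}), and \eqref{mott} should turn into
\begin{equation}\label{ESlaw}
\s(\b)\approx\exp\{-\kappa_d\,(\l\b/\xi)^{1/2}\}\,.
\end{equation}
Here $\xi$ is the tunnelling length and $\kappa_d$ is a pure number. The law \eqref{ESlaw} is widely observed in doped semiconductors, granular metals and nanocrystal films \cite{BLVE,Sh,ZS}. Its crossover to \eqref{mott} is discussed in \cite{AZS,Me}.

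The rigorous results closest to ours concern effective one-particle models with independent site energies. Bounds of the form \eqref{mott} for Mott's random walk were proved in \cite{FM,FSS}. Faggionato \cite{F} obtained the exact exponential asymptotics for this walk and for the resistor network of \cite{AHL}, using \cite{FH} for energies of both signs. There the energies have a prescribed density proportional to $|E|^\alpha$, and $\alpha=d-1$ gives the exponent $1/2$. The Coulomb gap is thus an assumption. Deriving \eqref{ESlaw} from a Hamiltonian raises three further problems. The stability argument only limits the number of low energy states, and one must also show that enough of them exist. These states are dependent, and one must show that they percolate. Finally, each hop changes the energies of all other sites. We are not aware of an earlier rigorous derivation of \eqref{ESlaw} from an interacting Hamiltonian.

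\smallskip

We consider the electrostatic model of a granular metal with random offset charges \cite{KSL,ZS}. In our main results the distance in $\l/r$ is the dyadic one, following Dyson \cite{Dy}. This is the kernel of the three-dimensional hierarchical Coulomb gas of \cite{Ch}. The tunnelling amplitudes use the Euclidean distance. The results, stated in Sections \ref{MR} and \ref{MRgen}, are the following.

$\bullet$ {\bf Theorem \ref{gap}.} The ground state has a Coulomb gap. Its density of states is of the order of the minimum between the bare density and $\l^{-d}E^{d-1}$.

$\bullet$ {\bf Theorems \ref{UB} and \ref{LB}, Corollary \ref{law}.} For the many-electron dynamics, $-\ln\s(\b)$ is of the order of the larger of the exponents in \eqref{mott} and \eqref{ESlaw}. In particular \eqref{ESlaw} holds at low temperature, with $\kappa_d$ replaced by a quantity between two positive constants that depend only on $d$. No mean field approximation and no smallness of $\l$ is used. We treat at the same time all the interactions $r^{-s}$ with $0<s<d$.

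$\bullet$ {\bf Theorem \ref{generic}, Corollary \ref{euclid}.} Part of the method applies to any positive definite kernel. For the Euclidean Coulomb kernel it gives the lower bound in \eqref{mott}, up to a logarithm, in the whole temperature range where \eqref{mott} is predicted.

\smallskip

The proofs use the electrostatic potentials as the basic random variables, in place of the disorder. Their law is explicit. The key estimates concern a dyadic cube conditioned on all the potentials outside it. Uniformly in the conditioning, the energy needed to change the charge of the cube is typically of the order of its inverse capacitance. This yields Peierls bounds in both directions. The mean of this energy comes from a covolume identity, which is a form of the statistical tilt symmetry of \cite{SVBO}. We also use the exchange property of laminar convex functions \cite{Mu}.

As in \cite{F}, the upper bound on $\s$ comes from a test function adapted to subcritical clusters, and the lower bound from disjoint conducting paths. Two additional steps handle the interaction. For the upper bound we compare thermal configurations with the ground state, uniformly in the volume. For the lower bound we carry one extra electron around the torus while all the others are held fixed, in the spirit of the moving particle argument of \cite{SY}.

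\smallskip

We do not prove that $\b^{-1/2}\ln\s(\b)$ converges, and we do not prove \eqref{ESlaw} for the Euclidean kernel. With that kernel a charge polarizes nearby electron--hole pairs. This effect is expected to deepen the one-electron gap \cite{Ef}, and it is absent from the hierarchical model.

\smallskip

{\bf Outline of the paper}. Sections \ref{model} and \ref{dynamics} define the model and its conductivity. Sections \ref{MR} and \ref{MRgen} state the results. Sections \ref{prel} and \ref{cube} contain the static estimates. The theorems are proved in Sections \ref{sec_gap}, \ref{sec_UB} and \ref{sec_LB}. Two computations are postponed to the appendices.

\section{Coulomb glass with random offset charges}\label{model}

Fix $d\geq2$. Given $n\geq1$, let $L:=2^n$ and $\L:=\{0,\dots,L-1\}^d$. For $v\in\bbR^\L$ and $B\subset\L$ we write $v(B):=\sum_{x\in B}v_x$. The unit vector at $x$ is $\d_x$, and $\{a\}_+:=\max\{a,0\}$. A \emph{kernel} is a symmetric positive definite matrix $V$ on $\L$ with constant diagonal. We denote the diagonal value by $U$.

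\begin{Definition}[Coulomb glass]
Let $(q_x)_{x\in\bbZ^d}$ be i.i.d. and uniform on $[0,1)$, with joint law $\bbP$. The energy of $\eta\in\bbZ^\L$ is
\[
H(\eta):=\tfrac12\la\eta-q,V(\eta-q)\ra\,.
\]
The Gibbs measure $\mu$ is the probability on $\bbZ^\L$ proportional to $e^{-\b H}$. We write $\bP$ for the joint law of $(q,\eta)$, and $\eta^*$ for the a.s. unique minimizer of $H$.
\end{Definition}

Here $\eta_x$ is the number of excess electrons on the grain $x$, and $q_x$ is its offset charge. The \emph{potential} is $\phi:=V(\eta-q)$. For $v\in\bbZ^\L$,
\[
H(\eta+v)-H(\eta)=h(\phi,v):=\la v,\phi\ra+\tfrac12\la v,Vv\ra\,.
\]
Since $\sum_\eta\mu(\eta+v)=1$, for all $q$, $v$ and $y\in\bbR$ we have
\begin{equation}\label{gibbs}
\mu\big[e^{-\b h(\phi,v)}\big]=1\,,\qquad \mu\big(h(\phi,v)\leq-y\big)\leq e^{-\b y}\,.
\end{equation}
The energies for adding and for removing an electron at $x$ are
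\[
a_x:=h(\phi,\d_x)=U/2+\phi_x\,,\qquad b_x:=h(\phi,-\d_x)=U/2-\phi_x\,.
\]
A hop from $y$ to $x$ costs $a_x+b_y-V(x,y)$. We set $a_B:=\min_{x\in B}a_x$ and $b_B:=\min_{x\in B}b_x$. A star, as in $\phi^*$ or $a_x^*$, indicates evaluation at $\eta^*$.

\subsection{The hierarchical kernel}
For $0\leq k\leq n$ let $\cD_k$ be the partition of $\L$ into dyadic cubes of side $2^k$. Let $\dd(x,y)$ be the side of the smallest dyadic cube containing $x$ and $y$, so that $\dd(x,x)=1$.

\begin{Definition}[Hierarchical kernel]\label{hier}
Given $s\in(0,d)$ and $W,\l\geq0$ with $U:=W+\l>0$, we set
\[
V(x,y):=W\,\one(x=y)+\l\,\dd(x,y)^{-s}\,.
\]
The Coulomb case is $s=1$.
\end{Definition}

For $\l=0$ the energy $a_x^*$ is uniform on $[0,W]$, so $1/W$ is the bare density of states. Put $V_0:=U$, $V_k:=\l2^{-sk}$ for $1\leq k\leq n$, $V_{n+1}:=0$, and $u_k:=V_k-V_{k+1}$. Then $u_0>0$, $u_k\geq0$ and
\begin{equation}\label{laminar}
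\la v,Vv'\ra=\sum_{k=0}^n u_k\sum_{B\in\cD_k}v(B)v'(B)\,.
\end{equation}
The inverse capacitance of a cube in $\cD_k$ is $e_k:=\sum_{j=0}^ku_j2^{-d(k-j)}$. Set $\cE(R):=WR^{-d}+\l R^{-s}$ and $c_0:=1-2^{-s}$. Summing a geometric series we get
\begin{equation}\label{scale}
c_0\,\cE(2^k)\leq e_k\leq(1-2^{s-d})^{-1}\cE(2^k)\,,\qquad V_{k+1}\leq e_k/c_0\,.
\end{equation}
We will also use that $t^{-d}\cE(R)\leq\cE(tR)\leq t^{-s}\cE(R)$ for $t\geq1$.

\section{Hopping dynamics and conductivity}\label{dynamics}

We identify $\L$ with the torus $(\bbZ/L\bbZ)^d$ and fix $\xi>0$. For $x\in\L$ and $z\in\bbZ^d\setminus\{0\}$ let $\eta^{x,z}:=\eta-\d_x+\d_{x+z}$. The hop $\eta\to\eta^{x,z}$ occurs at the Miller--Abrahams rate
\[
\exp\big\{-|z|/\xi-\b\{H(\eta^{x,z})-H(\eta)\}_+\big\}\,.
\]
The resulting Markov chain is reversible with respect to $\mu$.

\begin{Definition}[Conductivity]
We set
\begin{equation}\label{GK}
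\s_n(\b):=\frac1{2L^d}\inf_{f\in L^2(\mu)}\sum_{\eta,x,z}e^{-|z|/\xi}\big(\mu(\eta)\wedge\mu(\eta^{x,z})\big)\big(z_1-f(\eta^{x,z})+f(\eta)\big)^2.
\end{equation}
Moreover, $\underline\s(\b):=\liminf_{n\to\infty}\s_n(\b)$ and $\overline\s(\b):=\limsup_{n\to\infty}\s_n(\b)$.
\end{Definition}

This is the variational form of the Green--Kubo formula (see \cite[Part II]{Sp}). The quantity $2L^d\s_n$ is the asymptotic variance per unit time of the total displacement of the electrons in the first direction, at equilibrium. As in \cite{F}, we omit the factor $\b$ of the Einstein relation.

\section{Main results for the hierarchical kernel}\label{MR}

In this section $V$ is as in Definition \ref{hier}. Unless stated otherwise, here and below $c,C$ denote positive constants that depend only on $d$ and $s$ and may change from line to line.

\begin{Theorem}[Coulomb gap]\label{gap}
The variables $a_x^*$ and $b_x^*$, $x\in\L$, have a common density $g_n$. For $C\,\cE(L)\leq E\leq U/4$ it satisfies
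\[
c\leq\frac{g_n(E)}{\min\{W^{-1},\,\l^{-d/s}E^{d/s-1}\}}\leq C\,.
\]
\end{Theorem}

The proof is given in Section \ref{sec_gap}. To state the results on the conductivity we set
\begin{equation}\label{zeta}
\z:=\max\Big\{\big(\b W/\xi^d\big)^{\frac1{d+1}},\;\big(\b\l/\xi^s\big)^{\frac1{s+1}}\Big\}\,.
\end{equation}

\begin{Theorem}[Upper bound]\label{UB}
There is $\z_0=\z_0(d,s,\xi)$ such that, if $\z\geq\z_0$, then $\overline\s(\b)\leq e^{-c\z}$ $\bbP$--a.s.
\end{Theorem}

\begin{Theorem}[Lower bound]\label{LB}
There is $\z_0=\z_0(d,s,\xi)$ such that, if $\z\geq\z_0$, then $\underline\s(\b)\geq e^{-C\z}$ $\bbP$--a.s.
\end{Theorem}

These theorems are proved in Sections \ref{sec_UB} and \ref{sec_LB}. If $\l>0$, the second term in \eqref{zeta} dominates for $\b$ large. We therefore obtain:

\begin{Corollary}[Efros--Shklovskii law]\label{law}
Let $s=1$. There are $c,C>0$, depending only on $d$, such that for all $\l,\xi>0$, all $W\geq0$ and all sufficiently large $\b$, $\bbP$--a.s.
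\[
\exp\big\{-C(\l\b/\xi)^{1/2}\big\}\leq\underline\s(\b)\leq\overline\s(\b)\leq\exp\big\{-c(\l\b/\xi)^{1/2}\big\}\,.
\]
\end{Corollary}

Since $c,C,\z_0$ do not depend on $W$ and $\l$, the theorems also describe the crossover. For $s=1$ and weak coupling, Mott's law holds up to $\b_\times:=\xi^{-1}(W^2/\l^{d+1})^{1/(d-1)}$, and the Efros--Shklovskii law holds beyond $\b_\times$. Simultaneous hops of several electrons with exponentially decaying amplitudes do not change these conclusions (see Remark \ref{multi}).

\section{Main results concerning generic kernels}\label{MRgen}

In this section the constants $C$ depend only on $d$ and $\xi$.

\begin{Theorem}[Lower bound for generic kernels]\label{generic}
Let $0\leq\Delta<U$. For each $n$ let $V$ be a kernel with diagonal $U$ such that $V^{-1}(x,x)\leq(U-\Delta)^{-1}$ for all $x\in\L$. If $\b U\geq C$, then $\bbP$--a.s.
\[
\underline\s(\b)\geq\exp\Big\{-C\big(\b U\ln(\b U)\big)^{\frac1{d+1}}-\b\Delta\Big\}\,.
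\]
\end{Theorem}

The proof is given in Section \ref{sec_LB}. For the Euclidean kernel in $d=3$ one can take $\Delta$ of order $\l^{3/2}U^{-1/2}$, the width of the Coulomb gap predicted in \cite{ES}. In Appendix \ref{appB} we check this and deduce:

\begin{Corollary}[Euclidean Coulomb kernel]\label{euclid}
Let $d\in\{2,3\}$, $V(x,x)=U$ and $V(x,y)=\l/|x-y|$ for $x\neq y$, with $\l>0$. If $\b U\geq C$ and $(\b\l)^{1/2}\leq(\b U)^{1/(d+1)}$, then $V$ is a kernel and $\bbP$--a.s.
\[
\underline\s(\b)\geq\exp\big\{-C(\b U)^{\frac1{d+1}}\ln(\b U)\big\}\,.
\]
\end{Corollary}

\section{Some preliminary results}\label{prel}

The first lemma holds for any positive definite matrix $V$ on any finite set.

\begin{Lemma}[Law of the potential]\label{lawphi}
Let $\Theta(\phi):=\sum_{v\in\bbZ^\L}e^{-\b h(\phi,v)}$ and $K:=\{\phi:h(\phi,v)\geq0\;\forall v\in\bbZ^\L\}$. Under $\bP$, $\phi$ has density $1/(\Theta(\phi)\det V)$. Under $\bbP$, $\phi^*$ is uniform on the symmetric convex body $K$. Moreover
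\[
\int_{\bbR^\L}\frac{d\phi}{\Theta(\phi)}={\rm vol}(K)=\det V\,.
\]
\end{Lemma}

\begin{proof}
The map $(q,\eta)\mapsto\phi$ is a bijection from $[0,1)^\L\times\bbZ^\L$ to $\bbR^\L$ and multiplies volumes by $\det V$. We have $\mu(\eta)=1/\Theta(\phi)$, and $\eta$ minimizes $H$ exactly when $\phi\in K$. Ties occur only on countably many hyperplanes.
\end{proof}

From here to the end of Section \ref{sec_UB} the kernel is hierarchical. We call the vectors $\pm\d_x$ and $\d_x-\d_y$, $x\neq y$, \emph{elementary}. The next lemma uses only \eqref{laminar} and the signs of the $u_k$.

\begin{Lemma}[Decomposition without cancellations]\label{dec}
Every $v\in\bbZ^\L$ is a sum of elementary vectors $w_i$ such that $w_i(B)w_j(B)\geq0$ for all $i,j$ and all dyadic cubes $B$. For such a decomposition,
\begin{equation}\label{cross}
\la w_i,V(v-w_i)\ra\geq u_0\sum_{x\in{\rm supp}\,w_i}(|v_x|-1)\geq0\,.
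\end{equation}
In particular, $\phi\in K$ if and only if $h(\phi,w)\geq0$ for all elementary $w$.
\end{Lemma}

\begin{proof}
Place at each $x$ a number $|v_x|$ of tokens with the sign of $v_x$. For $k=1,\dots,n$ in turn, in each cube of $\cD_k$ pair off unpaired tokens of opposite signs, until the unpaired tokens of that cube all have the same sign. The pairs and the tokens left at the end define the $w_i$. If $B\in\cD_k$ and $w_i(B)\neq0$, then $w_i(B)$ is the sign of a token of $B$ that is unpaired after step $k$. This proves the first claim.

It follows that every term in the expansion \eqref{laminar} of $\la w_i,V(v-w_i)\ra$ is nonnegative. The terms with $k=0$ give \eqref{cross}. Summing over $i$ we get $h(\phi,v)\geq\sum_ih(\phi,w_i)$, which gives the last claim.
\end{proof}

\section{A dyadic cube conditioned on the potential outside}\label{cube}

Fix $B\in\cD_k$, $0\leq k\leq n$. Let $V^B$ be the matrix $V(x,y)-V_{k+1}$, $x,y\in B$, with diagonal $U^B:=U-V_{k+1}$. Its bilinear form is the part of \eqref{laminar} coming from cubes contained in $B$. Hence Lemmas \ref{lawphi} and \ref{dec} apply to it. We write $h^B$ for the corresponding function $h$, and call $v\in\bbZ^B$ \emph{neutral} if $v(B)=0$.

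Let $\cX:=\{\chi\in\bbR^B:\chi(B)=0\}$. We decompose $\phi_x=\chi_x+t$ for $x\in B$, with $\chi\in\cX$ and $t\in\bbR$. We normalize the volume $d\chi$ on $\cX$ so that $d\chi\,dt$ is the Lebesgue measure. Set
\begin{equation}\label{gamma}
\g(\chi):=U^B-\max\chi+\min\chi\,,\qquad\text{so that}\qquad a_B+b_B=\g(\chi)+V_{k+1}\,.
\end{equation}
All row sums of $V^B$ equal $|B|e_k$, so the $t$--coordinate of $V^Bv$ is $e_kv(B)$. Hence $\Gamma:=\{V^Bv:v\text{ neutral}\}$ is a lattice in $\cX$. The convex set
\[
K_0:=\{\chi\in\cX:h^B(\chi,v)\geq0\text{ for all neutral }v\}
\]
is its Voronoi cell for the scalar product given by $(V^B)^{-1}$, and thus a fundamental domain. Since $V^B\bbZ^B$ is generated by $\Gamma$ and by any one vector $V^B\d_x$, we have
\begin{equation}\label{covol}
\det V^B={\rm vol}(K_0)\,e_k\,.
\end{equation}
Taking $v=\d_x-\d_y$ we see that
\begin{equation}\label{stab}
\chi_y-\chi_x\leq U^B-V^B(x,y)\qquad\text{for }\chi\in K_0,\;x,y\in B\,.
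\end{equation}
In particular $\g\geq0$ on $K_0$. We denote by $Q$ the uniform probability on $K_0$, and by $Q[\cdot]$ the corresponding expectation.

\begin{Lemma}\label{cell}
The following holds:
\begin{itemize}
\item[(i)] $Q[\g]=e_k$, and $Q[\{\g-y\}_+]\leq e_k\exp\{-y/e_k\}$ for all $y\geq0$.
\item[(ii)] If $\chi\in K_0$ and $\chi'\in\chi+\Gamma$, then $\min\chi'\leq\min\chi$ and $\max\chi'\geq\max\chi$. Hence $\g(\chi')\leq\g(\chi)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By Lemma \ref{dec}, the body $K$ associated with $V^B$ is the set of $(\chi,t)$ with $\chi\in K_0$ and $|\chi_x+t|\leq U^B/2$ for all $x\in B$. Its volume is ${\rm vol}(K_0)Q[\g]$. Lemma \ref{lawphi} and \eqref{covol} then give $Q[\g]=e_k$.

Since $\g$ is concave, the set $\{(\chi,t,y):\chi\in K_0,\;y\leq t\leq\g(\chi)\}$ is convex. Marginals of log-concave functions are log-concave \cite{Pr}, so $m(y):=Q[\{\g-y\}_+]$ is log-concave on $\bbR$. For $y\leq0$ we have $m(y)=e_k-y$. Hence $\ln m$ has left derivative $-1/e_k$ at $0$, and the bound follows.

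(ii) Let $\chi'=\chi+V^Bv$ with $v$ neutral, and let $x$ be a minimum point of $\chi$. The vector $\d_x-v$ has total sum one, so its decomposition in Lemma \ref{dec} contains a term $\d_y$. By \eqref{cross}, $\la\d_y,V^B(\d_x-v-\d_y)\ra\geq0$. Together with \eqref{stab} this gives
\[
(V^Bv)_y\leq V^B(x,y)-U^B\leq\chi_x-\chi_y\,,
\]
that is, $\chi'_y\leq\chi_x$. For the maximum, change the signs of $\chi$ and $v$.
\end{proof}

\subsection{Zero temperature}
Let $m_B$ be the minimum of $h(\phi^*,w)$ over the elementary $w$ with $w(B)\neq0$.

\begin{Proposition}\label{zero}
Let $\bbP_B$ denote $\bbP$ conditioned on $(\phi^*_y)_{y\notin B}$. Almost surely, for all $\e>0$,
\[
\bbP_B(m_B\leq\e)\leq\frac{2\e}{e_k}\,,\qquad\bbP_B(a_B^*\leq\e)\leq\frac{\e}{e_k}\,,\qquad\bbP_B(a^*_B>V_{k+1}+e_k)\leq\frac12\,.
\]
\end{Proposition}

\begin{proof}
We omit the stars. For $y\notin B$ the value $V(x,y)$ is the same for all $x\in B$. We call it $V(B,y)$, and note that it is at most $V_{k+1}$. Set
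\[
\alpha:=\max_{y\notin B}\{V(B,y)-b_y\}_+\,,\qquad\alpha':=\max_{y\notin B}\{V(B,y)-a_y\}_+\,,
\]
with $\alpha=\alpha'=0$ if $B=\L$. Then $m_B=\min\{a_B-\alpha,b_B-\alpha'\}$. By Lemmas \ref{lawphi} and \ref{dec}, under $\bbP_B$ the pair $(\chi,t)$ is uniform on
\[
\Omega:=\{\chi\in K_0,\;a_B\geq\alpha,\;b_B\geq\alpha'\}\,.
\]

We claim that $\alpha+\alpha'\leq V_{k+1}$. Each of the two terms is at most $V_{k+1}$, because $a_y,b_y\geq0$. Suppose that both are positive, and attained at $y$ and $y'$ respectively. Stability of the ground state and the ultrametric inequality for $\dd$ give
\[
b_y+a_{y'}\geq V(y,y')\geq\min\{V(B,y),V(B,y')\}\,,
\]
also when $y=y'$. Hence $\alpha+\alpha'\leq\max\{V(B,y),V(B,y')\}\leq V_{k+1}$.

By \eqref{gamma}, the section of $\Omega$ at $\chi\in K_0$ is therefore an interval of length $\g(\chi)+V_{k+1}-\alpha-\alpha'\geq\g(\chi)$. By Lemma \ref{cell}--(i), ${\rm vol}(\Omega)\geq{\rm vol}(K_0)e_k$. Inside this interval the three events of the statement have length at most $2\e$, $\e$ and $\{\g(\chi)-e_k\}_+$, respectively. We conclude by integrating over $\chi$, using Lemma \ref{cell}--(i) for the third event.
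\end{proof}

\subsection{Positive temperature}

\begin{Proposition}\label{positive}
Let $\bP_B$ denote $\bP$ conditioned on $(\phi_y)_{y\notin B}$. If $\b e_k\geq1+\ln|B|$ and $A\geq2+1/c_0$, then almost surely
\[
\bP_B\big(a_B+b_B>2Ae_k\big)\leq4e^{-A/2}\,.
\]
\end{Proposition}

\begin{proof}
We split the sum defining $\Theta$ according to $j=v(B)$. By \eqref{laminar},
\[
\Theta(\phi)=\sum_{j\in\bbZ}Z_j(\chi)\,\hat Z_j\,e^{-\b tj}\,,\qquad Z_j(\chi):=\sum_{v\in\bbZ^B:\,v(B)=j}e^{-\b h^B(\chi,v)}\,,
\]
where
\begin{equation}\label{hatZ}
\hat Z_j:=e^{-\b V_{k+1}j^2/2}\sum_{v\in\bbZ^{\L\setminus B}}\exp\Big\{-\b h(\phi,v)-\b j\sum_{y\notin B}V(B,y)v_y\Big\}
\end{equation}
depends only on the potential outside $B$. By Lemma \ref{lawphi}, the density of $\chi$ under $\bP_B$ is proportional to $\t(\chi)/Z_0(\chi)$, where
\[
\t(\chi):=\int_\bbR\Big(\sum_j\frac{Z_j(\chi)\hat Z_j}{Z_0(\chi)\hat Z_0}\,e^{-\b tj}\Big)^{-1}dt\,.
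\]
For neutral $v$ we have $Z_j(\chi+V^Bv)=e^{\b h^B(\chi,v)}Z_j(\chi)$. Hence $\t$ is $\Gamma$--periodic and $\sum_{\chi'\in\chi+\Gamma}1/Z_0(\chi')=1$. Folding $\cX$ onto $K_0$ and using Lemma \ref{cell}--(ii), we get
\begin{equation}\label{ratio}
\bP_B(\g>Ae_k)\leq Q\big[\t\,\one(\g>Ae_k)\big]\big/Q[\t]\,.
\end{equation}
By \eqref{gamma} and \eqref{scale}, it is enough to bound this ratio by $4e^{-A/2}$.

We start with the denominator. Let $\t_0$ be defined as $\t$, with $\hat Z_j\equiv1$. The same folding, Lemma \ref{lawphi} for $V^B$ and \eqref{covol} give
\[
{\rm vol}(K_0)Q[\t_0]=\int\frac{d\chi\,dt}{\sum_jZ_j(\chi)e^{-\b tj}}=\det V^B={\rm vol}(K_0)e_k\,.
\]
The sequence $(\hat Z_j)$ is log-concave (see Appendix \ref{appA}). Hence there is $t_0$ with $\hat Z_j\leq\hat Z_0e^{\b t_0j}$ for all $j\in\bbZ$. Shifting $t$ by $t_0$ we get $\t\geq\t_0$, and so $Q[\t]\geq e_k$.

We now bound $\t(\chi)$ from above for $\chi\in K_0$. By Lemma \ref{cell}--(ii), for every neutral $v$ there is $y\in B$ with
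\[
h^B(\chi,v+\d_y)-h^B(\chi,v)=U^B/2+(\chi+V^Bv)_y\leq U^B/2+\min\chi\,.
\]
The map $v\mapsto v+\d_y$ is at most $|B|$ to one, so $Z_1\geq|B|^{-1}e^{-\b(U^B/2+\min\chi)}Z_0$. In the same way $Z_{-1}\geq|B|^{-1}e^{-\b(U^B/2-\max\chi)}Z_0$. The Cauchy--Schwarz inequality in \eqref{hatZ} gives $\hat Z_1\hat Z_{-1}\geq e^{-\b V_{k+1}}\hat Z_0^2$. The ratios $r_\pm:=Z_{\pm1}\hat Z_{\pm1}/(Z_0\hat Z_0)$ thus satisfy $r_+r_-\geq|B|^{-2}e^{-\b(\g+V_{k+1})}$. It follows that
\[
\t\leq\int_\bbR\min\Big\{1,\frac{e^{\b t}}{r_+},\frac{e^{-\b t}}{r_-}\Big\}\,dt\leq\g+V_{k+1}+\frac{2(1+\ln|B|)}{\b}\leq\g+Ae_k\,.
\]
On $\{\g>Ae_k\}$ the last expression is at most $4(\g-Ae_k/2)$. By Lemma \ref{cell}--(i), the numerator in \eqref{ratio} is at most $4e_ke^{-A/2}$.
\end{proof}

\section{Proof of Theorem \ref{gap} (Coulomb gap)}\label{sec_gap}

The automorphisms of the dyadic tree preserve the law of $\phi^*$. Hence $p_j(E):=\bbP(a^*_B\leq E)$ is the same for all $B\in\cD_j$. For $E\leq U$ define $\rho\geq1$ by $\cE(\rho)=E$. Then $\rho^{-d}$ is comparable with $\min\{E/W,(E/\l)^{d/s}\}$. If the constant in the condition $E\geq C\cE(L)$ is large, then so is $L/\rho$, and the integers $k$ chosen below are at most $n$. We claim that
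\begin{equation}\label{IDS}
c\rho^{-d}\leq p_0(E)\leq C\rho^{-d}\,.
\end{equation}

By \eqref{scale} there is $k$ with $2^k\leq C\rho$ and $V_{k+1}+e_k\leq E$. The third bound in Proposition \ref{zero} gives $1/2\leq p_k(E)\leq2^{dk}p_0(E)$. This is the lower bound in \eqref{IDS}.

For the upper bound let $k\geq0$ be the largest integer with $c_0\cE(2^k)\geq2^dE$. If there is none, then $\rho\leq C$ and the bound is trivial. Otherwise $c\rho\leq2^k\leq\rho$, and $E/e_j\leq2^{-d-s(k-j)}$ for $j\leq k$. By the second bound in Proposition \ref{zero}, two given cubes of $\cD_j$ both satisfy $a_B^*\leq E$ with probability at most $p_j(E)E/e_j$. Bonferroni's inequality gives, for $j<k$,
\[
p_{j+1}(E)\geq2^dp_j(E)-\binom{2^d}{2}p_j(E)\frac{E}{e_j}\geq2^dp_j(E)\big(1-2^{-1-s(k-j)}\big)\,.
\]
Multiplying these bounds we get $1\geq p_k(E)\geq c\,2^{dk}p_0(E)$. This proves \eqref{IDS}.

By Lemma \ref{lawphi} and \cite{Pr}, $\phi_x^*$ has an even log-concave density. Hence $a_x^*$ and $b_x^*$ have the same density $g_n$, which is nondecreasing on $(0,U/2]$. For $E\leq U/4$ we then have $p_0(E)\leq Eg_n(E)\leq p_0(2E)$, and the theorem follows from \eqref{IDS}. \qed

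\section{Proof of Theorem \ref{UB} (upper bound on the conductivity)}\label{sec_UB}

We take $\z$ large and choose $R=2^k\in[\xi\z,2\xi\z)$. By \eqref{zeta} we have $\z\leq\b\cE(\xi\z)\leq2\z$. Hence \eqref{scale} gives
\begin{equation}\label{choice}
c\z\leq\b e_k\leq C\z\,,\qquad\b u_0\geq c_0\b\cE(R)\geq1\,.
\end{equation}
We take $n>k$, so that $e_k$ does not depend on $n$. In this section ``cube'' means an element of $\cD_k$. The cubes form a discrete torus of side $\ell:=L/R$. Two cubes are \emph{$*$--adjacent} if they are at sup-distance one in this torus.

Let $\e:=\theta e_k$, where $\theta=\theta(d)\in(0,1/8)$ is fixed in the next proof. A cube $B$ is \emph{soft} if $m_B\leq\e$, and \emph{rigid} otherwise. This depends only on $q$. A \emph{cluster} is a $*$--connected component of soft cubes.

\begin{Lemma}\label{clusters}
If $\theta$ is small, then $\bbP$--a.s., for all large $n$ and all $m\geq1$, there are fewer than $2^{-m}\ell^d$ clusters with $m$ cubes.
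\end{Lemma}

\begin{proof}
We first show that, for any family $\cA$ of cubes,
\begin{equation}\label{peierls}
\bbP(\text{all cubes of $\cA$ are soft})\leq(8\theta)^{|\cA|/2}\,.
\end{equation}
Call an elementary $w$ \emph{cheap} if $h(\phi^*,w)\leq\e$. Given $\cA'\subset\cA$ and $B\in\cA'$, let $F_B$ be the event that some cheap $w$ with $w(B)\neq0$ vanishes identically on the other cubes of $\cA'$. This event implies $m_B\leq\e$, and it does not involve the potential in the other cubes of $\cA'$. Applying Proposition \ref{zero} to one cube at a time, we get $\bbP(\bigcap_{B\in\cA'}F_B)\leq(2\theta)^{|\cA'|}$.

Suppose that all cubes of $\cA$ are soft. Join two of them if a cheap vector has one site in each. In every component of this graph, properly two-colour a spanning tree and keep a colour class of maximal size. The resulting family $\cA'$ has at least $|\cA|/2$ elements, and all its events $F_B$ occur. A union bound over $\cA'$ gives \eqref{peierls}.

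At most $M^m$ $*$--connected families of $m$ cubes contain a given cube, for some $M=M(d)$. Fix $\theta$ with $4eM\sqrt{8\theta}\leq1$, and let $j:=\lceil2^{-m}\ell^d\rceil$. The probability of having at least $j$ clusters with $m$ cubes is at most
\[
\binom{\ell^d}{j}\big(M\sqrt{8\theta}\big)^{mj}\leq\big(e\,2^m\big)^j\big(M\sqrt{8\theta}\big)^{mj}\leq2^{-mj}\,.
\]
We have $j\geq\ell$ when $2^m\leq\ell$, so the sum over $m$ is at most $3/\ell$. This is summable in $n$, and the Borel--Cantelli lemma applies.
\end{proof}

The next lemma shows that the charge of a rigid cube rarely differs from its ground state value. Let $p_B:=\mu\big(\eta(B)\neq\eta^*(B)\big)$ if $B$ is rigid, and $p_B:=0$ if $B$ is soft.

\begin{Lemma}\label{thermal}
For every $q$ with a unique ground state, $\sum_Bp_B\leq CL^dR^de^{-\b\e/4}$.
\end{Lemma}

\begin{proof}
Given $\eta$, decompose $v:=\eta-\eta^*$ as in Lemma \ref{dec}. Call $w_i$ \emph{costly} if $h(\phi^*,w_i)>\e$. If $B$ is rigid and $v(B)\neq0$, then $w_i(B)\neq0$ for some $i$, and this $w_i$ is costly. An elementary vector meets at most two cubes. It is therefore enough to bound the $\mu$--mean number of distinct costly vectors.

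Since $\phi=\phi^*+Vv$, by \eqref{cross} a costly $w_i$ satisfies
\begin{equation}\label{undo}
h(\phi,-w_i)=-h(\phi^*,w_i)-\la w_i,V(v-w_i)\ra<-\e-u_0\sum_{x\in{\rm supp}\,w_i}(|v_x|-1)\,.
\end{equation}

Consider first the vectors $\d_x-\d_y$ with $V(x,y)>\e/2$. Their number is at most $L^d(2\l/\e)^{d/s}\leq CL^dR^d$, because $\e\geq\theta c_0\l R^{-s}$. By \eqref{undo} and \eqref{gibbs}, each of them appears as a costly vector with probability at most $e^{-\b\e}$.

For any other costly vector, $h(\phi,-w_i)$ equals $a_x$, or $b_x$, or $b_x+a_y-V(x,y)$ with $V(x,y)\leq\e/2$. By \eqref{undo}, its support contains a site $x$ with
\[
a_x\wedge b_x<-\e/4-u_0(|v_x|-1)\,.
\]
The site $x$ lies in the support of exactly $|v_x|$ of the $w_i$. Hence the number of these other costly vectors is at most
\[
\sum_{x\in\L}\sum_{r\geq0}\one\big(a_x\wedge b_x<-\e/4-ru_0\big)\,.
\]
By \eqref{gibbs} and $\b u_0\geq1$, the mean of this sum is at most $4L^de^{-\b\e/4}$.
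\end{proof}

\begin{proof}[Proof of Theorem \ref{UB}]
Take $n$ large, so that the conclusion of Lemma \ref{clusters} holds. Then every cluster has fewer than $d\log_2\ell<\ell$ cubes. Extend the soft and rigid cubes periodically to $\bbZ^d$. Each cluster lifts to finite clusters of the same size. We partition $\bbZ^d$ into \emph{cells}, each cell being either a lifted cluster or a single rigid cube.

Let $\pi(x)$ be the smallest first coordinate in the cell of $x$, and let $D(x)$ be $R$ times the number of cubes in this cell. Then $x_1-\pi(x)$ is periodic and lies in $[0,D(x)]$. Write $p(x):=p_B$ for $x\in B$. Lemmas \ref{clusters} and \ref{thermal} give
\begin{equation}\label{moments}
L^{-d}\sum_{x\in\L}D(x)^4\leq CR^4\,,\qquad L^{-d}\sum_{x\in\L}p(x)^2\leq CR^{2d}e^{-\b\e/4}\,.
\end{equation}

In \eqref{GK} we take the test function $f(\eta):=\sum_{x\in\L}(x_1-\pi(x))\eta_x$. Then
\[
z_1-f(\eta^{x,z})+f(\eta)=\pi(x+z)-\pi(x)\,.
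\]
This vanishes if $x$ and $x+z$ are in the same cell, and its modulus is always at most $|z|+D(x)+D(x+z)$.

Suppose that $|z|\leq R$ and that the two cells differ. Then the cubes of $x$ and $x+z$ are $*$--adjacent, so one of them, say $B$, is rigid. The hop changes the charge of $B$, so at least one of $\eta(B)$ and $\eta^{x,z}(B)$ differs from $\eta^*(B)$. Hence $\sum_\eta\mu(\eta)\wedge\mu(\eta^{x,z})\leq2p_B$. For $|z|>R$ we bound this sum by one. We obtain
\[
\s_n\leq\frac1{L^d}\sum_{x,z}e^{-|z|/\xi}\big(|z|+D(x)+D(x+z)\big)^2\big(\one(|z|>R)+p(x)+p(x+z)\big)\,.
\]
The Cauchy--Schwarz inequality in $x$ and \eqref{moments} now give
\[
\s_n\leq C(d,s,\xi)\,R^2\big(e^{-R/(2\xi)}+R^de^{-\b\e/8}\big)\,.
\]
By \eqref{choice} and the choice of $R$, this is at most $e^{-c\z}$ for $\z\geq\z_0$.
\end{proof}

\begin{Remark}[Simultaneous hops]\label{multi}
Add to the dynamics transitions $\eta\to\eta+v$, where $v:\bbZ^d\to\bbZ$ is finitely supported, has zero sum, and is projected on the torus. Give them displacement $\sum_xx_1v_x$ and rate $\omega(v)e^{-\b\{h(\phi,v)\}_+}$. Assume that $\omega\geq0$ is even and translation invariant, and that $\sum_{v:v_0\neq0}\omega(v)\|v\|_1^3e^{r(v)/(2\xi)}<\infty$, where $r(v)$ is the diameter of the support. Then Theorems \ref{UB} and \ref{LB} still hold, with $\z_0$ depending also on $\omega$.

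Indeed, the new terms in \eqref{GK} are nonnegative, so the lower bound persists. For the above $f$, the quantity to be squared is $\sum_xv_x\pi(x)$, of modulus at most $\sum_x|v_x|(r(v)+D(x))$. If $r(v)\leq R$, all the soft cubes meeting the support lie in one cell, so this quantity vanishes unless $v$ changes the charge of a rigid cube. The last two estimates then go through in the same way, with $e^{-R/(4\xi)}$ in place of $e^{-R/(2\xi)}$.
\end{Remark}

\section{Proof of Theorems \ref{LB} and \ref{generic} (lower bounds on the conductivity)}\label{sec_LB}

Both theorems follow from the next criterion, valid for any sequence of kernels.

\begin{Proposition}\label{criterion}
Fix $R=2^k$ and $\e>0$. Call $B\in\cD_k$ \emph{good} if $a_B+b_B\leq\e$, and \emph{bad} otherwise. Suppose that, for all large $n$ and all $\cA\subset\cD_k$,
\begin{equation}\label{hyp}
\bP(\text{all cubes of $\cA$ are bad})\leq2^{-10|\cA|}\,.
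\end{equation}
Then $\bbP$--a.s. $\underline\s(\b)\geq\frac1{64}R^{2-2d}\exp\{-2dR/\xi-\b\e\}$.
\end{Proposition}

\begin{proof}
\emph{Step 1: one extra electron.} In the term $(x,z)$ of \eqref{GK} replace the summation variable $\eta$ by $\eta+\d_x$. Since $\mu(\eta+\d_x)=\mu(\eta)e^{-\b a_x}$, the sum in \eqref{GK} becomes $\sum_\eta\mu(\eta)I(\eta)$, where
\[
I(\eta):=\sum_{x,z}c_{x,z}\big(z_1-f(\eta+\d_{x+z})+f(\eta+\d_x)\big)^2,\qquad c_{x,z}:=e^{-|z|/\xi-\b\max\{a_x,a_{x+z}\}}.
\]
Thus $I(\eta)$ is the energy dissipated in a resistor network on the torus. We bound it from below uniformly in $f$.

\emph{Step 2: disjoint circuits.} Let $\ell:=L/R$. Slice the torus of cubes into $\ell^{d-2}$ layers parallel to the first two axes. In each layer drop the periodicity in the second direction, which leaves a cylinder. A \emph{crossing} is a self-avoiding $*$--path in a cylinder from its bottom row to its top row. Let $\cG$ be the event that every crossing contains at least $\ell/2$ good cubes. There are at most $\ell^{d-1}8^r$ crossings with $r$ cubes, and none if $r<\ell$. By \eqref{hyp},
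\[
\bP(\cG^c)\leq\ell^{d-1}\sum_{r\geq\ell}8^r\,2^r\,2^{-5r}=\ell^{d-1}2^{1-\ell}\,.
\]
By Markov's inequality and the Borel--Cantelli lemma, $\bbP$--a.s. $\mu(\cG)\geq1/2$ for all large $n$.

Assume that $\cG$ occurs and fix a cylinder. Let $N(B)$ be the least number of good cubes on a $*$--path from the bottom row to $B$, endpoints included. Along a crossing, $N$ starts from $1$ or $0$ according to whether the first cube is good or bad. It can increase only by one, only on entering a good cube, and it ends at a value at least $\ell/2$. Hence each of the disjoint sets $\{B\text{ good}:N(B)=j\}$, $1\leq j\leq\ell/2$, meets every crossing. By the duality between $*$--paths and nearest neighbour paths \cite[Chapter 2]{Ke}, a set meeting every crossing contains a nearest neighbour circuit winding once around the cylinder. Altogether we get $\ell^{d-1}/2$ disjoint winding circuits of good cubes.

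\emph{Step 3: resistance of the circuits.} In each cube $B$ of these circuits choose a site where $a_B$ is attained. Join consecutive sites by hops $(x,z)$ with $|z|\leq2dR$, oriented so that the $z_1$ add up to $L$ along each circuit. The increments of $f$ add up to zero along each circuit. Moreover the sum of $1/c_{x,z}$ over all these hops is at most $2e^{2dR/\xi}S$, where $S:=\sum_{B\text{ good}}e^{\b a_B}$. By the Cauchy--Schwarz inequality,
\[
I(\eta)\geq\frac{(L\,\ell^{d-1}/2)^2}{2e^{2dR/\xi}S}\qquad\text{on }\cG\,.
\]
For a good cube, $e^{\b a_B}\leq e^{\b\e}\sum_{x\in B}e^{-\b b_x}$. By \eqref{gibbs} we get $\mu[S]\leq L^de^{\b\e}$ for every $q$. Finally $\mu[\one_\cG/S]\geq\mu(\cG)^2/\mu[S]$. Therefore, when $\mu(\cG)\geq1/2$,
\[
\s_n\geq\frac1{2L^d}\cdot\frac{L^2\ell^{2d-2}}{8e^{2dR/\xi}}\cdot\frac1{4L^de^{\b\e}}=\frac{R^{2-2d}}{64}\,e^{-2dR/\xi-\b\e}\,.\qedhere
\]
\end{proof}

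\subsection{Proof of Theorem \ref{LB}}
Take $R=2^k\in[\xi\z,2\xi\z)$. By \eqref{choice}, $\b e_k\geq1+\ln R^d$ for $\z\geq\z_0$. Fix $A=A(s)\geq2+1/c_0$ with $4e^{-A/2}\leq2^{-10}$, and set $\e:=2Ae_k$. Whether $B$ is bad depends only on the potential in $B$. Applying Proposition \ref{positive} to one cube at a time we therefore get \eqref{hyp}. Since $2dR/\xi+\b\e\leq C\z$, Proposition \ref{criterion} gives the theorem. \qed

\subsection{Proof of Theorem \ref{generic}}
Let $R=2^k\geq2$, $N:=R^d$ and $\cA\subset\cD_k$. Choose a site $x_B$ in each $B\in\cA$. Let $F$ be the set of the other sites of these cubes, and $G:=\L\setminus F$. We write $V_G$ for the restriction of $V$ to $G\times G$.

Keeping in $\Theta$ only the vectors supported in $G$, we bound it from below by the function $\Theta$ associated with $V_G$. We use as coordinates $(\phi_x)_{x\in G}$ and the differences $\phi_x-\phi_{x_B}$, $x\in B\cap F$, $B\in\cA$, and we integrate over the former. By Lemma \ref{lawphi}, the joint density of the differences is at most
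\[
\det V_G/\det V=\det\big((V^{-1})_F\big)\leq(U-\Delta)^{-(N-1)|\cA|}\,,
\]
where we used Jacobi's identity and Hadamard's inequality.

A cube $B$ is bad exactly when $\max_B\phi-\min_B\phi<U-\e$. The corresponding set of differences has volume $N\{U-\e\}_+^{N-1}$, as one sees by fixing the position of the minimum. For $\e>\Delta$ the probability in \eqref{hyp} is thus at most $\big(Ne^{-(N-1)(\e-\Delta)/U}\big)^{|\cA|}$. Hence \eqref{hyp} holds with
\[
\e:=\Delta+U\ln(2^{10}N)/(N-1)\,.
\]
We conclude by Proposition \ref{criterion}, taking $R$ within a factor two of $(\b U\ln(\b U))^{1/(d+1)}$. \qed

\appendix

\section{Log-concavity of the sequence $\hat Z$}\label{appA}

Positive log-concave sequences on $\bbZ$ are closed under products and reflections. They are also closed under convergent convolutions: see \cite{Ho} for finite sequences, from which the general case follows by truncation.

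Write $u_P:=u_m$ for $P\in\cD_m$. For a dyadic cube $P$ disjoint from $B$ let
\[
Y_P(i):=\sum_{v\in\bbZ^P:\,v(P)=i}\exp\Big\{-\b\la v,\phi\ra-\frac\b2\sum_{P'\subset P}u_{P'}v(P')^2\Big\}\,,
\]
where $P'$ runs over dyadic cubes. For a single site this is a Gaussian sequence, summable because $u_0>0$. In general $Y_P(i)$ is $e^{-\b u_Pi^2/2}$ times the convolution of the sequences of the children of $P$. By induction every $Y_P$ is summable and log-concave.

Let $B=P_k\subset\dots\subset P_n=\L$ be the dyadic cubes containing $B$. Let $Y^{(m)}$ be the convolution of the $Y_P$ over the children $P\neq P_m$ of $P_{m+1}$. Define $G_n\equiv1$ and, for $k\leq m<n$,
\[
G_m(j):=\sum_{i\in\bbZ}Y^{(m)}(i)\,e^{-\b u_{m+1}(i+j)^2/2}\,G_{m+1}(i+j)\,.
\]
By downward induction every $G_m$ is bounded and log-concave. By \eqref{laminar} and \eqref{hatZ}, $\hat Z_j=G_k(j)$.

\section{Proof of Corollary \ref{euclid}}\label{appB}

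The assumptions give $\l/U\leq(\b U)^{-(d-1)/(d+1)}$, which is small when $\b U$ is large. For $\kappa\in(0,1]$ let $Y_\kappa$ be the matrix with zero diagonal and off-diagonal entries $\l e^{-\kappa|x-y|}/|x-y|$. We have $1/r=\int_0^\infty e^{-tr}dt$, and each matrix $e^{-t|x-y|}$ is positive semidefinite with unit diagonal. Hence, as quadratic forms,
\[
V\geq D+Y_\kappa\quad\text{with }D:=U-\l\kappa\,,\qquad Y_\kappa\geq Y_1-\l\geq-C\l\geq-D/2\,.
\]
Here we used that $Y_1$ has row sums at most $C\l$. In particular $V$ is positive definite.

For $y\geq-D/2$ we have $(D+y)^{-1}\leq D^{-1}-yD^{-2}+2y^2D^{-3}$. With $\Sigma:=\sum_{z\in\bbZ^d\setminus\{0\}}\l^2e^{-2\kappa|z|}|z|^{-2}$ it follows that
\[
V^{-1}(x,x)\leq D^{-1}+2\Sigma D^{-3}\,,\qquad\text{hence}\qquad\frac1{V^{-1}(x,x)}\geq U-\l\kappa-\frac{4\Sigma}U\,.
\]

For $d=3$ we have $\Sigma\leq C\l^2/\kappa$. Choosing $\kappa=(\l/U)^{1/2}$ we can take $\Delta=C\l^{3/2}U^{-1/2}$, and then $\b\Delta\leq C(\b U)^{1/4}$.

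For $d=2$ we have $\Sigma\leq C\l^2\ln(2/\kappa)$. Choosing $\kappa=\l/U$ we can take $\Delta=C\l^2U^{-1}\ln(U/\l)$, and then $\b\Delta\leq C(\b U)^{1/3}\ln(\b U)$.

In both cases the corollary follows from Theorem \ref{generic}.

\begin{thebibliography}{99}

\bibitem{AZS} A.~Aharony, Y.~Zhang, M.P.~Sarachik. Universal crossover in variable range hopping with Coulomb interactions. Phys. Rev. Lett. {\bf 68}, 3900 (1992).

\bibitem{AHL} V.~Ambegaokar, B.I.~Halperin, J.S.~Langer. Hopping conductivity in disordered systems. Phys. Rev. B {\bf 4}, 2612 (1971).

\bibitem{BLVE} I.S.~Beloborodov, A.V.~Lopatin, V.M.~Vinokur, K.B.~Efetov. Granular electronic systems. Rev. Mod. Phys. {\bf 79}, 469 (2007).

\bibitem{Ch} S.~Chatterjee. Rigidity of the three-dimensional hierarchical Coulomb gas. Probab. Theory Related Fields {\bf 175}, 1123 (2019).

\bibitem{Dy} F.J.~Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. Commun. Math. Phys. {\bf 12}, 91 (1969).

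\bibitem{Ef} A.L.~Efros. Coulomb gap in disordered systems. J. Phys. C {\bf 9}, 2021 (1976).

\bibitem{ES} A.L.~Efros, B.I.~Shklovskii. Coulomb gap and low temperature conductivity of disordered systems. J. Phys. C {\bf 8}, L49 (1975).

\bibitem{F} A.~Faggionato. Mott's law for the v.r.h. random resistor network and for Mott's random walk. arXiv:2301.06318.

\bibitem{FH} A.~Faggionato, I.~Hartarsky. Crossings and diffusion in Poisson driven marked random connection models. arXiv:2507.03965.

\bibitem{FM} A.~Faggionato, P.~Mathieu. Mott law as upper bound for a random walk in a random environment. Commun. Math. Phys. {\bf 281}, 263 (2008).

\bibitem{FSS} A.~Faggionato, H.~Schulz-Baldes, D.~Spehner. Mott law as lower bound for a random walk in a random environment. Commun. Math. Phys. {\bf 263}, 21 (2006).

\bibitem{Ho} S.G.~Hoggar. Chromatic polynomials and logarithmic concavity. J. Combin. Theory Ser. B {\bf 16}, 248 (1974).

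\bibitem{KSL} D.M.~Kaplan, V.A.~Sverdlov, K.K.~Likharev. Coulomb gap, Coulomb blockade, and dynamic activation energy in frustrated single-electron arrays. arXiv:cond-mat/0303439.

\bibitem{Ke} H.~Kesten. \emph{Percolation theory for mathematicians}. Birkh\"auser (1982).

\bibitem{Me} Y.~Meir. Universal crossover between Efros--Shklovskii and Mott variable-range-hopping regimes. Phys. Rev. Lett. {\bf 77}, 5265 (1996).

\bibitem{Mu} K.~Murota. \emph{Discrete convex analysis}. SIAM (2003).

\bibitem{Pr} A.~Pr\'ekopa. On logarithmic concave measures and functions. Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).

\bibitem{SVBO} U.~Schulz, J.~Villain, E.~Br\'ezin, H.~Orland. Thermal fluctuations in some random field models. J. Stat. Phys. {\bf 51}, 1 (1988).

\bibitem{Sh} B.I.~Shklovskii. Half century of Efros--Shklovskii Coulomb gap. Romance with Coulomb interaction and disorder. arXiv:2403.19793.

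\bibitem{Sp} H.~Spohn. \emph{Large scale dynamics of interacting particles}. Springer (1991).

\bibitem{SY} H.~Spohn, H.-T.~Yau. Bulk diffusivity of lattice gases close to criticality. J. Stat. Phys. {\bf 79}, 231 (1995).

\bibitem{ZS} J.~Zhang, B.I.~Shklovskii. Density of states and conductivity of granular metal or array of quantum dots. arXiv:cond-mat/0403703.

\end{thebibliography}

\end{document}
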